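# A SHORT PROOF OF THE EXACT ASYMPTOTICS FOR FLUID QUEUES FED BY MULTIPLE HEAVY-TAILED ON–OFF FLOWS

Claude

*Autonomous unpublished manuscript*

We study the stationary workload of a fluid queue whose input consists of light-tailed traffic and several On–Off flows with regularly varying On periods. Zwart, Borst and Mandjes showed that its tail is asymptotic to that of a reduced system containing only a dominant set of flows, and they expressed this tail as a sum of integrals. We give a short proof of their theorem under the original hypotheses, including the case of several weakly dominant sets.

The sum of integrals is exactly the expected number of tuples of On periods that satisfy certain linear inequalities. We compare the overflow probability with this first moment directly, in the full system and over an infinite horizon. The reduced-load equivalence follows as a corollary, and the asymptotics for a single flow are not assumed.

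**1. Introduction.** A fluid queue with On–Off input is a standard model for a link carrying bursty traffic. When the On periods are heavy-tailed, a large backlog is usually caused by a few very long periods. The analysis depends on how many of them have to overlap.

The case where one period suffices was treated by Boxma [6], Jelenković and Lazar [10] and Agrawal, Makowski and Nain [1]. When several are needed, Dumas and Simonian [7] obtained asymptotic bounds, and Jelenković and Momčilović [11] found the loss asymptotics for a finite buffer. The exact workload asymptotics for an infinite buffer are due to Zwart, Borst and Mandjes [16]. Later work on events caused by several large variables covers $M/G/\infty$ input [5] and multiserver queues [8]. Rhee, Blanchet and Zwart [14] developed a general sample-path theory for Lévy processes and random walks on a bounded rescaled time interval. We know of no proof of the theorem in [16] other than that of its authors.

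That proof occupies Sections 4–6 and two appendices of [16]. One part passes from the full system to the reduced one. It relies on the single-flow theorem of [10] and on continuity of the asymptotics in the service rate. The other part analyzes the reduced system. It truncates the time horizon, shows that each flow has exactly one long period, and locates the overflow relative to these periods. It then conditions on the numbers of preceding cycles and approximates the resulting sums by integrals.

Here both parts are replaced by one first-moment argument, based on three observations.

(i) The formula in [16] is, for every buffer level $x$, an expected number of tuples of On periods. No sums need to be approximated.

(ii) Requiring average behavior outside the chosen periods multiplies this expectation by a factor that tends to 1. The same requirement excludes a second tuple on every sample path, so no second-moment estimate is needed.

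(iii) If errors at time $t$ are measured on the scale $x+t$, they can be absorbed into the lengths of the chosen periods. The horizon therefore never has to be truncated.

Several ideas are borrowed. The picture of one long period per dominant flow comes from [16], Section 6.1, and our way of extracting a critical set adapts the proof of Lemma 4.4 there. Lower bounds built from disjoint events and the law of large numbers are classical for a single big jump; see Zachary [15]. Lemma 4.1 below is a known estimate of Fuk–Nagaev type (see [13, 9]), which we prove by Kingman's martingale method [12]. Lemma 4.3 is an instance of Campbell's formula [3], and we prove it as well. We quote only basic renewal theory, the maximal inequality for nonnegative supermartingales and standard properties of regular variation.

Section 2 specifies the model, and Section 3 states the results. Section 4 contains the lemmas, and Section 5 combines them into matching lower and upper bounds. Section 6 comments on the prefactor.

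**2. Model description.** A queue of unit capacity is fed by a finite set of flows $\mathcal I=\mathcal I_1\cup\mathcal I_2$. Flow $i$ generates an amount $A_i(s,t)$ of traffic in $(s,t]$ and has mean rate $\rho_i$. For $E\subseteq\mathcal I$, write $A_E=\sum_{i\in E}A_i$ and $\rho_E=\sum_{i\in E}\rho_i$. We assume that $\Delta:=1-\rho_{\mathcal I}>0$. For $c>\rho_E$, the stationary workload of a queue with capacity $c$ and input $A_E$ is

$$\mathbf V_E^c:=\sup_{t\ge0}\{A_E(-t,0)-ct\}.$$

Our interest is in $\mathbf V:=\mathbf V^1_{\mathcal I}$.

The flows in $\mathcal I_1$ are light-tailed. We merge them into a single flow, labeled $0$, which is independent of the other flows. It has stationary increments, and $A_0(-t,0)/t\to\rho_0:=\rho_{\mathcal I_1}$ almost surely. (Remark 5.1 covers the formulation of [16] in terms of limiting distributions, without stationarity of flow $0$.) The tail condition is that of [16].

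ASSUMPTION 2.1. $\mathbb P\{\mathbf V_{\mathcal I_1}^c>x\}=o(x^{-\beta})$ as $x\to\infty$, whenever $c>\rho_0$ and $\beta>0$.

The flows in $\mathcal I_2$ are independent stationary On–Off processes. Flow $i$ sends at rate $r_i$ while On. Its On and Off periods are independent, distributed as $\mathbf A_i$ and $\mathbf U_i$, with finite positive means. Put

$$\alpha_i:=\mathbb E\{\mathbf A_i\},\qquad p_i:=\frac{\alpha_i}{\alpha_i+\mathbb E\{\mathbf U_i\}},\qquad \rho_i=p_ir_i,\qquad\theta_i:=r_i-\rho_i,$$

so that $\theta_i\alpha_i=\rho_i\mathbb E\{\mathbf U_i\}$.

The tail of $\mathbf A_i$ is regularly varying of index $-\nu_i<-1$. By Karamata's theorem [4], the residual On period $\mathbf A_i^r$ satisfies

$$\mathbb P\{\mathbf A_i^r>x\}:=\frac1{\alpha_i}\int_x^\infty\mathbb P\{\mathbf A_i>y\}\,dy\sim\frac{x\,\mathbb P\{\mathbf A_i>x\}}{(\nu_i-1)\alpha_i},\tag{2.1}$$

so its tail is regularly varying of index $1-\nu_i$. Here $\sim$ means that the ratio tends to 1 as $x\to\infty$. We also use that a regularly varying function of index $-\beta$ is $x^{-\beta+o(1)}$.

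We center the flows and reverse time. For $i\in\mathcal I_2\cup\{0\}$, let $X_i(t):=A_i(-t,0)-\rho_it$, with the convention $A_i(s,t)=-A_i(t,s)$. Then

$$\mathbf V=\sup_{t\ge0}W(t),\qquad W(t):=X_0(t)+\sum_{i\in\mathcal I_2}X_i(t)-\Delta t.$$

From now on, time means reversed time. For $i\in\mathcal I_2$, the path $X_i$ has slope $\theta_i$ during On periods and slope $-\rho_i$ during Off periods.

We use the following standard facts (see [2], Chapters V and VI). Time reversal preserves the law of a stationary On–Off process. Its On periods begin at rate $p_i/\alpha_i$. The successive On and Off periods that begin after time 0 are independent copies of $\mathbf A_i$ and $\mathbf U_i$, independent of what precedes them. Finally, $X_i(t)/t\to0$ almost surely as $|t|\to\infty$.

An On period $[\sigma,\tau]$ with $\tau>0$ is recorded as the pair

$$(s,l):=(\sigma^+,\ \tau-\sigma^+),$$

the starting time and length of its part in $[0,\infty)$. A *configuration on* $S\subseteq\mathcal I_2$ is a choice of one such period $(s_i,l_i)$ for each flow $i\in S$.

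**3. Overview of the results.** We first introduce the sets of flows that matter and explain the formula. The theorems follow in Section 3.2.

3.1. *Intuitive arguments.* For $S\subseteq\mathcal I_2$, define

$$c_S:=1-\rho_{\mathcal I\setminus S},\qquad d_S:=\sum_{i\in S}\theta_i-\Delta=\sum_{i\in S}r_i-c_S,\qquad\mu_S:=\sum_{i\in S}(\nu_i-1).$$

Thus $d_S$ is the drift of $W$ when the flows in $S$ are On and the others send at their mean rates. Keeping the flows in $S$ On for a time of order $x$ has probability about $x^{-\mu_S}$.

Call $S$ *critical* if $d_S\ge0$. Let $\mu$ be the minimum of $\mu_S$ over the critical sets, and let $\Upsilon$ be the collection of critical sets attaining it. We assume throughout that

$$\Upsilon\neq\varnothing\quad\text{and}\quad d_S>0\ \text{ for all }S\in\Upsilon.\tag{3.1}$$

This is the setting of [16], where the zero-drift case is excluded in Section 3.3. The members of $\Upsilon$ are the *weakly dominant* sets. A set $S^*$ is *dominant* precisely when (3.1) holds with $\Upsilon=\{S^*\}$.

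Removing a flow from $S$ lowers $\mu_S$, so no proper subset of a set in $\Upsilon$ is critical. Hence

$$0<d_S<\theta_i\qquad\text{for }i\in S\in\Upsilon.\tag{3.2}$$

Take a configuration on $S\in\Upsilon$, and imagine that all traffic outside its periods arrives at the mean rate. For $t\ge\max_js_j$, the value of $W(t)$ would then be

$$\begin{aligned}H(t)&:=\sum_{j\in S}\theta_j\min\{l_j,t-s_j\}-\Delta t\\&\phantom{:}=d_St-\sum_{j\in S}\theta_js_j-\sum_{j\in S}\theta_j(t-s_j-l_j)^+.\end{aligned}\tag{3.3}$$

By (3.2), this function peaks when the first of the periods ends. The peak exceeds $x$ exactly when $d_Sl_i>b_i$ for all $i\in S$, where

$$b_i:=x+\sum_{j\in S}\theta_js_j-d_Ss_i\ \ge\ x+(\theta_i-d_S)s_i.\tag{3.4}$$

One therefore expects $\mathbb P\{\mathbf V>x\}$ to be close to the mean number of configurations satisfying these inequalities.

3.2. *Tail behavior of the workload distribution.* For $S\in\Upsilon$, $\mathcal J_0\subseteq S$ and $\mathcal J_1:=S\setminus\mathcal J_0$, define

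$$\begin{aligned}P_{S,\mathcal J_0}(x):=\frac1{\prod_{i\in\mathcal J_1}\alpha_i}\int_{(0,\infty)^{\mathcal J_1}}&\prod_{i\in\mathcal J_1}\mathbb P\Big\{d_S\mathbf A_i>x+\sum_{j\in\mathcal J_1}\theta_js_j-d_Ss_i\Big\}\\\times&\prod_{i\in\mathcal J_0}\mathbb P\Big\{d_S\mathbf A_i^r>x+\sum_{j\in\mathcal J_1}\theta_js_j\Big\}\,ds,\end{aligned}\tag{3.5}$$

with no integration if $\mathcal J_1$ is empty. Put

$$Q_S(x):=\Big(\prod_{i\in S}p_i\Big)\sum_{\mathcal J_0\subseteq S}P_{S,\mathcal J_0}(x).$$

The following are Theorems 3.1 and 3.2 of [16].

THEOREM 3.1 (Reduced-load equivalence and exact asymptotics). *If $S^*$ is dominant, then*

$$\mathbb P\{\mathbf V>x\}\sim\mathbb P\{\mathbf V_{S^*}^{c_{S^*}}>x\}\sim Q_{S^*}(x).$$

*These functions, and each $P_{S^*,\mathcal J_0}$, are regularly varying of index $-\mu_{S^*}$.*

THEOREM 3.2 (Weakly dominant sets). *Under (3.1),*

$$\mathbb P\{\mathbf V>x\}\sim\sum_{S\in\Upsilon}Q_S(x),\tag{3.6}$$

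*and*

$$\mathbb P\{\mathbf V_S^{c_S}>x\}\sim Q_S(x)\qquad\text{for each }S\in\Upsilon.\tag{3.7}$$

*These functions, and each $P_{S,\mathcal J_0}$, are regularly varying of index $-\mu$.*

The first theorem is the case $\Upsilon=\{S^*\}$ of the second, which is proved in Section 5.

**4. Preliminary results.** We show that a flow needs a long On period to exceed its mean substantially. We then count configurations and compare $W$ with $H$.

4.1. *Bounds.* We start with the estimate for random walks with truncated steps.

LEMMA 4.1. *Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with finite negative mean, and suppose $\mathbb E\{(\xi^+)^{1+q}\}<\infty$ for some $q>0$. For all sufficiently large $m$ and all $K>0$,*

$$\mathbb P\Big\{\sup_{N\ge0}\sum_{k=1}^N\min\{\xi_k,m\}>Km\Big\}\le(1+m)^{-qK}.$$

PROOF. Put $h:=q\log(1+m)/m$ and $\zeta:=\min\{\xi,m\}$. Concavity of the logarithm gives $h\zeta^+\le q\log(1+\zeta^+)$. Since $z\le e^z-1\le z^+e^{z^+}$ for real $z$,

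$$-|\xi|\le\frac{e^{h\zeta}-1}{h}\le\xi^+(1+\xi^+)^q.$$

The middle term tends to $\xi$ as $m\to\infty$. By dominated convergence, $\mathbb E\{e^{h\zeta}\}<1$ for large $m$. Then $\exp(h\sum_{k\le N}\min\{\xi_k,m\})$ is a nonnegative supermartingale starting at 1. It exceeds $e^{hKm}=(1+m)^{qK}$ with probability at most $(1+m)^{-qK}$. $\square$

For $i\in\mathcal I_2$ and $\varepsilon,\delta,x>0$, let $E_i$ be the event that, for some $t\ge0$,

$$X_i(t)>\varepsilon(x+t),\quad\text{while every On period $(s,l)$ of flow $i$ with $s\le t$ has }l\le\delta(x+t).$$

LEMMA 4.2. *Given $\varepsilon,\beta>0$, we have $\mathbb P\{E_i\}=O(x^{-\beta})$ for every sufficiently small $\delta>0$.*

PROOF. List the On periods of flow $i$ in order as $(s^{(k)},l^{(k)})$, $k\ge0$. For $k\ge1$, let $u^{(k)}$ be the length of the Off period just before the $k$th one. The variables

$$\xi_k:=\theta_il^{(k)}-(\rho_i+\varepsilon/2)u^{(k)},\qquad k\ge1,$$

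are i.i.d. with mean $-\varepsilon\mathbb E\{\mathbf U_i\}/2$. They satisfy the conditions of Lemma 4.1 with $q=(\nu_i-1)/2$.

Let $\theta_i\delta x\ge1$, and suppose that $E_i$ occurs at time $t$. Since $X_i(t)>0$, there is a last index $N\ge0$ with $s^{(N)}\le t$. Put $m:=\lceil\theta_i\delta(x+t)\rceil\le2\theta_i\delta(x+t)$. Then $\theta_il^{(k)}\le m$ for $0\le k\le N$, and so $\xi_k\le m$ for $1\le k\le N$. The Off periods numbered $1,\dots,N$ lie in $[0,t]$, whence

$$\varepsilon(x+t)<X_i(t)\le\theta_i\sum_{k=0}^Nl^{(k)}-\rho_i\sum_{k=1}^Nu^{(k)}\le m+\sum_{k=1}^N\min\{\xi_k,m\}+\frac{\varepsilon t}2.$$

The last sum therefore exceeds $Km$, where $K:=\varepsilon/(4\theta_i\delta)-1$. If $\delta$ is so small that $qK\ge\beta+1$, a union bound over the integer $m$ gives, for large $x$,

$$\mathbb P\{E_i\}\le\sum_{m\ge\theta_i\delta x}(1+m)^{-qK}=O(x^{-\beta}).\qquad\square$$

4.2. *Counting On periods.* Fix $\eta>0$. Call flow $j\in\mathcal I_2\cup\{0\}$ *calm* if

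$$|X_j(t)|\le\eta(x+t)\qquad\text{for all }t\ge0.\tag{4.1}$$

By the strong law, the probability of this event tends to 1 as $x\to\infty$.

We need a similar notion for a flow with one exceptional period. For an On period $[\sigma,\tau]$ of flow $i$, set

$$R:=\sup_{t\le\sigma}\{|X_i(\sigma)-X_i(t)|-\eta(\sigma-t)\}+\sup_{t\ge\tau}\{|X_i(t)-X_i(\tau)|-\eta(t-\tau)\}.$$

The strong law shows that $R$ is finite. Moreover, $R$ is determined by the lengths of the *other* On and Off periods of the flow. Call the period *isolated* if $R\le\eta x$.

An isolated period $(s,l)$ satisfies

$$|X_i(t)-\theta_i\min\{l,t-s\}|\le\eta(x+t)\qquad\text{for all }t\ge s.\tag{4.2}$$

Indeed, the left-hand side is at most $|X_i(s)|+|X_i(\max\{t,\tau\})-X_i(\tau)|$, which is at most $R+\eta s+\eta(t-\tau)^+\le R+\eta t$.

The *mean measure* of a random collection of points assigns to each set the expected number of points in it. Define a measure $\Lambda_i$ on pairs $(s,l)$ by

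$$\int f\,d\Lambda_i:=p_i\,\mathbb E\{f(0,\mathbf A_i^r)\}+\frac{p_i}{\alpha_i}\int_0^\infty\mathbb E\{f(s,\mathbf A_i)\}\,ds.\tag{4.3}$$

LEMMA 4.3. *The On periods $(s,l)$ of flow $i$ have mean measure $\Lambda_i$. The isolated ones have mean measure $\pi_i(x)\Lambda_i$, where the number $\pi_i(x)\in[0,1]$ tends to 1 as $x\to\infty$.*

PROOF. Let $B$ and $C$ be Borel sets, and let $y\in[0,\infty]$. Consider the expected number of On periods on the whole line with $\sigma\in B$, $\tau-\sigma\in C$ and $R\le y$. As a function of $B$, this is a locally finite, translation-invariant measure. It therefore equals Lebesgue measure times a constant $\phi(C,y)$.

Take $B=(0,1]$. The length of the $k$th On period beginning after time 0 is distributed as $\mathbf A_i$. It is independent of the pair formed by that period's starting time and its value of $R$. Summing over $k$ gives

$$\phi(C,y)=\mathbb P\{\mathbf A_i\in C\}\,\phi(\mathbb R,y).$$

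Since $R$ is finite, monotone convergence gives $\phi(\mathbb R,y)\uparrow\phi(\mathbb R,\infty)=p_i/\alpha_i$ as $y\to\infty$.

Thus the pairs $(\sigma,\tau-\sigma)$ have mean measure $(p_i/\alpha_i)\,d\sigma\,\mathbb P\{\mathbf A_i\in\cdot\}$. Keeping only isolated periods multiplies this measure by $\pi_i(x):=\alpha_i\phi(\mathbb R,\eta x)/p_i$.

It remains to pass to $(s,l)$. Periods with $\sigma>0$ give the second term of (4.3). Those with $\sigma\le0<\tau$ give the first, because for $z\ge0$,

$$\frac{p_i}{\alpha_i}\int_{-\infty}^0\mathbb P\{\sigma+\mathbf A_i>z\}\,d\sigma=p_i\,\mathbb P\{\mathbf A_i^r>z\}.\qquad\square$$

Call a configuration on $S$ *clean* if its periods are isolated and all flows outside $S$, including flow $0$, are calm.

COROLLARY 4.1. *The configurations on $S$ have mean measure $\bigotimes_{i\in S}\Lambda_i$. The clean ones have mean measure $\pi_S(x)\bigotimes_{i\in S}\Lambda_i$, where $\pi_S(x)\to1$ as $x\to\infty$.*

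PROOF. This follows from Lemma 4.3 and the independence of the flows, with $\pi_S(x)=\prod_{i\in S}\pi_i(x)\prod_{j\notin S}\mathbb P\{\text{flow }j\text{ is calm}\}$. $\square$

We count two kinds of configurations. First, call a configuration on $S$ *long* if $l_i>\delta(x+s_i)$ for all $i\in S$. By (4.3), the expected number of long configurations is

$$L_S(x)=\prod_{i\in S}p_i\Big(1+\frac1\delta\Big)\mathbb P\{\mathbf A_i^r>\delta x\},\tag{4.4}$$

which is regularly varying of index $-\mu_S$.

Second, for $S\in\Upsilon$ and $a>0$, call a configuration on $S$ *$a$-sufficient* if $al_i>b_i$ for all $i\in S$, with $b_i$ as in (3.4). Let $M_S(x,a)$ be the expected number of these.

LEMMA 4.4. *Let $S\in\Upsilon$. Then $M_S(x,d_S)=Q_S(x)$, each $P_{S,\mathcal J_0}$ is regularly varying of index $-\mu$, and*

$$\lim_{a\to d_S}\limsup_{x\to\infty}\Big|\frac{M_S(x,a)}{Q_S(x)}-1\Big|=0.\tag{4.5}$$

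PROOF. Write $a=d_S/\lambda$. Expand the product of the measures (4.3), letting $\mathcal J_0$ be the set of flows for which the first term is chosen. This gives

$$M_S(x,a)=\Big(\prod_{i\in S}p_i\Big)\sum_{\mathcal J_0\subseteq S}I_{\mathcal J_0}(x,\lambda),$$

where, with $s_i=0$ for $i\in\mathcal J_0$,

$$I_{\mathcal J_0}(x,\lambda):=\int_{(0,\infty)^{\mathcal J_1}}\prod_{i\in\mathcal J_1}\frac{\mathbb P\{d_S\mathbf A_i>\lambda b_i\}}{\alpha_i}\prod_{i\in\mathcal J_0}\mathbb P\{d_S\mathbf A_i^r>\lambda b_i\}\,ds.$$

The integral is positive. It is finite by (3.2), (3.4) and $\alpha_i<\infty$. For $\lambda=1$ it equals $P_{S,\mathcal J_0}(x)$, which proves the first assertion.

Divide each factor of the integrand by its value at $\lambda=1$. As $x\to\infty$, the ratio tends to $\lambda^{-\nu_i}$ for $i\in\mathcal J_1$ and to $\lambda^{1-\nu_i}$ for $i\in\mathcal J_0$. The convergence is uniform in $s$, because $b_i\ge x$. Hence

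$$I_{\mathcal J_0}(x,\lambda)\sim\lambda^{-\mu-|\mathcal J_1|}P_{S,\mathcal J_0}(x),$$

and (4.5) follows. Finally, replacing $s$ by $\lambda s$ in the integral for $P_{S,\mathcal J_0}(\lambda x)$ gives

$$P_{S,\mathcal J_0}(\lambda x)=\lambda^{|\mathcal J_1|}I_{\mathcal J_0}(x,\lambda)\sim\lambda^{-\mu}P_{S,\mathcal J_0}(x).\qquad\square$$

4.3. *Sample-path comparison.* The last lemma is deterministic. Let $n:=|\mathcal I_2|+1$ be the number of flows after merging.

LEMMA 4.5. *Consider a clean configuration on $S\in\Upsilon$ and a time $t\ge\max_{j\in S}s_j$.*

(i) *For every $i\in S$, we have $W(t)\le x+d_Sl_i-b_i+n\eta(x+t)$.*

(ii) *If $t=s_k+l_k=\min_{j\in S}(s_j+l_j)$, then $W(t)\ge x+d_Sl_k-b_k-n\eta(x+t)$.*

PROOF. Adding (4.2) for the flows in $S$ and (4.1) for the others gives $|W(t)-H(t)|\le n\eta(x+t)$. Keep only the term $j=i$ in the last sum of (3.3), and use $\theta_i>d_S$. This yields

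$$H(t)\le d_S(s_i+l_i)-\sum_{j\in S}\theta_js_j=x+d_Sl_i-b_i.$$

In case (ii) the last sum of (3.3) vanishes, and equality holds for $i=k$. $\square$

**5. Tail asymptotics and reduced-load equivalence.** We prove (3.6) first and then deduce (3.7). The regular variation statements follow from these two relations and Lemma 4.4.

5.1. *Proof of* (3.6). Write $Q:=\sum_{S\in\Upsilon}Q_S$. We choose constants, none depending on $x$, in the following order.

(a) Define $\varepsilon>0$ by $n\varepsilon=\min\{-d_U:U\subseteq\mathcal I_2\text{ not critical}\}$. Taking $U=\varnothing$ shows that $n\varepsilon\le\Delta\le1$.

(b) Take $\delta\in(0,1]$ so small that Lemma 4.2 applies with $\beta=\mu+1$ to every flow in $\mathcal I_2$, and that $\delta d_S\le\min\{1,\theta_i-d_S\}$ whenever $i\in S\in\Upsilon$.

(c) Take any $\gamma$ with $0<\gamma<\min_{S\in\Upsilon}d_S$, and put $\eta:=\gamma\delta/(3n)$.

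(Lower bound.) Call a configuration *good* if it is a clean, $(d_S-\gamma)$-sufficient configuration on some $S\in\Upsilon$. A good configuration is long, since (3.4) and (b) give $d_Sl_i>b_i\ge\delta d_S(x+s_i)$.

*A good configuration forces $\mathbf V>x$.* Let $t=s_k+l_k$ be the earliest end of its periods. Then

$$d_St>d_Ss_k+b_k=x+\sum_{j\in S}\theta_js_j,$$

so $t\ge\max_js_j$ by (3.2). Since the configuration is long, $x+t\le2l_k/\delta$, and hence $n\eta(x+t)\le\gamma l_k$. Lemma 4.5(ii) now gives

$$W(t)\ge x+(d_S-\gamma)l_k-b_k>x.$$

*There is at most one good configuration.* Suppose there are two, possibly on different sets. Then some flow $i$ contributes a period $(s,l)$ to one of them, and either an earlier period or no period to the other. Apply (4.2) or (4.1), respectively, to the other configuration. In both cases $X_i(t)$ stays within $\eta(x+t)$ of a constant for $s\le t\le s+l$. Since $l>\delta(x+s)$,

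$$\theta_il=X_i(s+l)-X_i(s)\le\eta\big(2(x+s)+l\big)\le\frac{3\eta l}\delta\le\gamma l.$$

This is impossible, as $\gamma<\theta_i$ by (c) and (3.2).

The number of good configurations is thus at most the indicator of $\{\mathbf V>x\}$. Taking expectations and using Corollary 4.1, we obtain

$$\mathbb P\{\mathbf V>x\}\ge\sum_{S\in\Upsilon}\pi_S(x)\,M_S(x,d_S-\gamma).\tag{5.1}$$

(Upper bound.) Let $E_0$ be the event that $X_0(t)>\varepsilon(x+t)$ for some $t\ge0$. Suppose that $\mathbf V>x$ and that none of the events $E_i$, $i\in\mathcal I_2\cup\{0\}$, occurs. Choose $t\ge0$ with $W(t)>x$, and let

$$S:=\{i\in\mathcal I_2:X_i(t)>\varepsilon(x+t)\}.$$

Using $X_i(t)\le\theta_it$ for $i\in S$, we find

$$x<W(t)\le(d_S+n\varepsilon)t+n\varepsilon x.$$

By (a), the set $S$ must be critical. For each $i\in S$, since $E_i$ fails, flow $i$ has an On period with

$$s_i\le t,\qquad l_i>\delta(x+t).$$

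These periods form a long configuration on $S$.

Suppose that $S\in\Upsilon$ and that this configuration is clean. As $n\eta(x+t)\le\gamma l_i$, Lemma 4.5(i) gives

$$x<W(t)\le x+(d_S+\gamma)l_i-b_i\qquad\text{for all }i\in S.$$

The configuration is then $(d_S+\gamma)$-sufficient. The other possibilities are a long configuration on a set in $\Upsilon$ that is not clean, or a long configuration on a critical set outside $\Upsilon$. We bound the probability of each possibility by the expected number of such configurations. Corollary 4.1 yields

$$\begin{aligned}\mathbb P\{\mathbf V>x\}\le{}&\sum_{S\in\Upsilon}M_S(x,d_S+\gamma)+\sum_{S\in\Upsilon}(1-\pi_S(x))L_S(x)\\&+\sum_{S\text{ critical},\,S\notin\Upsilon}L_S(x)+\sum_{i\in\mathcal I_2\cup\{0\}}\mathbb P\{E_i\}.\end{aligned}\tag{5.2}$$

The last three sums are $o(Q(x))$. For $S\in\Upsilon$, the term $\mathcal J_0=S$ shows that $Q_S(x)\ge\prod_{i\in S}p_i\mathbb P\{\mathbf A_i^r>x/d_S\}$. Hence $L_S(x)=O(Q(x))$ by (4.4), while $1-\pi_S(x)\to0$. In the third sum, $L_S$ has index $-\mu_S<-\mu$, whereas $Q$ has index $-\mu$. The fourth sum is $O(x^{-\mu-1})$, by (b) and by Assumption 2.1 applied to $E_0=\{\mathbf V_{\mathcal I_1}^{\rho_0+\varepsilon}>\varepsilon x\}$.

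Divide (5.1) and (5.2) by $Q(x)$. Let $x\to\infty$ and then $\gamma\downarrow0$. By (4.5), both bounds tend to 1, which proves (3.6). $\square$

5.2. *Proof of* (3.7). Fix $S\in\Upsilon$, and replace all flows outside $S$ by one flow of constant rate $\rho_{\mathcal I\setminus S}$. This flow satisfies Assumption 2.1, so the new system is again an instance of the model. Its workload is $\mathbf V_S^{c_S}$, and the values of $\Delta$ and $d_S$ are unchanged. By (3.2), its only critical set is $S$. Applying (3.6) to this system gives (3.7), and completes the proof of Theorems 3.1 and 3.2. $\square$

REMARK 5.1. In [16], $\mathbf V$ is defined as the limit in law of the workload at time $T$ of an initially empty queue, and the light-tailed input is not required to be stationary. Instead, the variables

$$\sup_{0\le s\le T}\{A_0(s,T)-c(T-s)\}\quad(c>\rho_0),\qquad\sup_{0\le s\le T}\{c(T-s)-A_0(s,T)\}\quad(c<\rho_0)$$

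are taken to have proper limit laws as $T\to\infty$. The proof covers this setting too, because (5.1) and (5.2) hold for any process $X_0$ independent of the On–Off flows.

To see this, read all flows backward from time $T$, and keep $X_0(t)$ constant for $t\ge T$. The workload at time $T$ is $\sup_{0\le t\le T}W(t)$. Since $X_0(T)/T\to0$ in probability, it equals $\sup_{t\ge0}W(t)$ with probability tending to 1. The two bounds involve flow $0$ only through $\mathbb P\{E_0\}$ and the probability that it is calm. Assumption 2.1 and tightness of the displayed variables give

$$\limsup_{T\to\infty}\mathbb P\{E_0\}=O(x^{-\mu-1}),\qquad\lim_{x\to\infty}\liminf_{T\to\infty}\mathbb P\{\text{flow }0\text{ is calm}\}=1.$$

Letting $T\to\infty$ first, we obtain (3.6) along the continuity points of the law of $\mathbf V$. Monotonicity of the tail and regular variation of $Q$ extend it to all $x$.

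**6. Concluding remarks.** The proof identifies the workload tail with a first moment and never needs to evaluate it. The prefactor can be read off afterward. Put $u=x/d_S$, substitute $s=uz$ in (3.5), and define

$$w_i(z):=1+\sum_{j\in\mathcal J_1}\frac{\theta_j}{d_S}z_j-z_i,$$

with $z_i=0$ for $i\in\mathcal J_0$. Then (2.1) and dominated convergence give

$$\frac{P_{S,\mathcal J_0}(x)}{\prod_{i\in S}\mathbb P\{\mathbf A_i^r>x/d_S\}}\to\int_{(0,\infty)^{\mathcal J_1}}\prod_{i\in\mathcal J_1}(\nu_i-1)w_i(z)^{-\nu_i}\prod_{i\in\mathcal J_0}w_i(z)^{1-\nu_i}\,dz.\tag{6.1}$$

For the domination, use $w_i(z)\ge1+(\theta_i/d_S-1)z_i$ and Potter's bound [4], by which $\mathbb P\{\mathbf A_i>uw\}\le2w^{-(1+\nu_i)/2}\,\mathbb P\{\mathbf A_i>u\}$ for all $w\ge1$ and large $u$.

Section 6.4 of [16] rewrites this constant by a linear change of variables, which in our notation is $z\mapsto(w_i(z)-1)_{i\in\mathcal J_1}$. The matrix of this map has strictly positive entries. For $|\mathcal J_1|\ge2$ it therefore sends the orthant onto a proper subcone. The restriction to that cone appears to be missing from Theorem 6.3 of [16], so (6.1) is the form to use in computations. The main theorems of [16] are unaffected.

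Finally, the lower bound needs room to decrease $d_S$ to $d_S-\gamma>0$. Like [16], our argument does not give exact asymptotics when a critical set of minimal cost has zero drift.
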